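\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\coh}{\mathbf{Coh}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\ch}{{\rm ch}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kp}{\mathcal{P}}
\newcommand{\kt}{\mathcal{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Stability conditions on generic twisted surfaces]{Stability conditions on generic twisted surfaces: a proof without moduli spaces}
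\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huybrechts, Macr\`i, and Stellari proved that for a twisted projective K3 or abelian surface without spherical sheaves the space of stability conditions has a single component of maximal dimension, and that this component is the universal cover of a period domain. We give a short proof from slope stability and the general deformation theory of stability conditions. The non-emptiness theorem for moduli spaces of twisted sheaves, on which the original proof depends, is replaced by an elementary argument with direct sums and extensions.
\end{abstract}

\maketitle

\section{Introduction}

A twisted surface $(X,\alpha)$ will mean a complex projective K3 or abelian surface $X$ together with a Brauer class $\alpha$. It is called \emph{generic} if the category $\coh(X,\alpha)$ of $\alpha$-twisted coherent sheaves has no spherical object, i.e.\ no object $E$ with $\End(E)=\CC$ and $\Ext^1(E,E)=0$. All twisted abelian surfaces are generic, and so is a dense set of twisted K3 surfaces \cite[Sect.\ 3]{HMS}.

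Let $\Stab(X,\alpha)$ be the space of locally finite numerical stability conditions on $\Db(X,\alpha)$ in the sense of Bridgeland \cite{B2}. The numerical Grothendieck group $N$ carries the Mukai pairing, so a central charge can be written as $\langle\varphi,-\rangle$. This defines the period map $\pi\colon\Stab(X,\alpha)\to N_\CC$, $\sigma\mapsto\varphi$. A connected component has \emph{maximal dimension} if $\pi$ is a local homeomorphism on it. The vectors whose real and imaginary parts span a positive plane form an open set $P\subset N_\CC$ with two components. We write $P^+$ for the one containing $\exp(i\omega)$ for ample $\omega$.

For untwisted K3 surfaces Bridgeland exhibited one component of the space of stability conditions as a covering of an open part of $P^+$, and he conjectured that it is simply-connected \cite{B}. Huybrechts, Macr\`i, and Stellari settled the analogous question for generic twisted surfaces \cite[Thm.\ 1, Thm.\ 3.15]{HMS}. Our aim is a simpler proof of their theorem.

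\medskip

\noindent{\bf Theorem 1.} \emph{If $(X,\alpha)$ is generic, then exactly one connected component of $\Stab(X,\alpha)$ has maximal dimension. It is simply-connected, in fact contractible, and $\pi$ makes it the universal cover of $P^+$. (Theorem \ref{thm:main})}

\medskip

The proof in \cite{HMS} begins by carrying much of \cite{B} over to twisted sheaves: the construction of stability conditions for real B-fields and polarizations, the classification of those for which the point sheaves are stable, and the covering theorem. Its deepest input is the existence of semistable sheaves with prescribed Mukai vector. For twisted K3 surfaces this is a theorem of Yoshioka \cite{Y}, which rests on the construction and deformation of moduli spaces. Such sheaves are used both to compare the phases of point sheaves and to confine the periods to $P^+$.

We construct a single stability condition, with discrete central charge, and use no moduli space. For the comparison of phases, any stable object of non-zero rank will do. For the periods, it is enough to realize a \emph{multiple} of each Mukai vector of positive rank and \emph{positive} square by a slope semistable sheaf, and this has an elementary proof (Section \ref{sect:sheaves}). The idea is that the direct sum of two suitable semistable sheaves of nearby slopes has smaller discriminant than either summand, and that it can be traded for a semistable sheaf with the same Mukai vector. Repeating this brings the discriminant arbitrarily close to zero. Apart from standard facts on sheaves and surfaces, we quote only the three results (S1)--(S3) of Section \ref{subsect:stab}, all of which concern abstract triangulated categories.

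The proof in Section \ref{sect:sheaves} is, as far as we know, new. Improving a Harder--Narasimhan filtration by reversing an extension is however an old idea, see Langton \cite{L} and Dr\'ezet and Le Potier \cite{DLP}. The other steps are shortened forms of known arguments. Deducing the stability of point sheaves from Mukai's inequality is the central idea of \cite{HMS}, and the short proof of that inequality follows Bayer and Bridgeland \cite{BB}. Proposition \ref{prop:heart}, Corollary \ref{cor:unique}, and Propositions \ref{prop:period} and \ref{prop:one} are adapted from \cite[Sect.\ 6, 7, 10]{B}. Using the Mukai form to deform a stability condition follows Bayer \cite{Ba}.

There is related later work. In the untwisted case, Fu, Li, and Zhao \cite{FLZ} prove that point sheaves are stable of equal phase whenever the Albanese map is finite. Dell \cite{D} describes the stability conditions with this property on any surface, and Rekuski \cite{R} shows that they form a contractible space. The description involves the Le Potier function, so that recovering $P^+$ again requires an existence theorem for semistable sheaves. For arbitrary twisted K3 surfaces, Ouchi \cite{O} proves that autoequivalences permute the components of maximal dimension transitively, and Fan, Lee, and Li \cite{FLL} give a criterion for contractibility. Both papers take the covering theorem of \cite{B,HMS} as an input. The further results of \cite{HMS}, on autoequivalences and on non-projective K3 surfaces, are not treated here.

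\medskip

Section \ref{sect:points} shows that a stability condition is determined by its period and the phase of the point sheaves. Section \ref{sect:sheaves} produces semistable sheaves. In Section \ref{sect:space} we determine which periods occur and deduce Theorem 1.

\section{Generic twisted surfaces: Rigid objects and point sheaves}\label{sect:points}

Throughout, $(X,\alpha)$ is generic and `sheaf' means $\alpha$-twisted coherent sheaf. After fixing notation, we show that $\Db(X,\alpha)$ has no rigid objects and draw the consequences for stability conditions.

\subsection{Mukai vectors, slopes}

Fix a locally free sheaf $G\neq0$. As in \cite{Y}, put
\[
v(E)=(r,c,s):=\frac{\ch(E\otimes G^\vee)}{\sqrt{\ch(G\otimes G^\vee)}}\sqrt{{\rm td}(X)}\ \in\ \QQ\oplus\NS(X)_\QQ\oplus\QQ .
\]
Then $r$ is the rank of $E$, $c(G)=0$, $v(k(x))=(0,0,1)$, and $v(E\otimes L)=e^{c_1(L)}v(E)$ for an untwisted line bundle $L$. The Mukai pairing
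\[
\langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's
\]
has signature $(2,\rho(X))$ and is invariant under multiplication by $e^\beta$, $\beta\in\NS(X)_\RR$. By Riemann--Roch, $\chi(E,F)=-\langle v(E),v(F)\rangle$, and $v$ identifies $N$ with a lattice of full rank in $\QQ\oplus\NS(X)_\QQ\oplus\QQ$. The Mukai vector of \cite{HMS} differs from ours by the exponential of a class in $H^2(X,\QQ)$, an isometry which matches the two versions of $P^+$.

We write $\ext^i=\dim\Ext^i$. Serre duality reads $\Ext^i(E,F)\simeq\Ext^{2-i}(F,E)^*$. For a sheaf $E$ it gives an alternating form on $\Ext^1(E,E)$, so $\ext^1(E,E)$ is even.

Given an ample class $\omega\in\NS(X)_\QQ$ and a sheaf $E$ of positive rank, let
\[
\nu(E):=\frac cr,\qquad \mu(E):=\frac{\nu(E)\cdot\omega}{\sqrt{\omega^2}},\qquad \Delta(E):=\frac{v(E)^2}{r^2}.
\]
Then
\begin{equation}\label{eqn:v}
v(E)=r\,\bigl(1,\ \nu,\ (\nu^2-\Delta)/2\bigr)=r\,e^{\nu}(1,0,-\Delta/2).
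\end{equation}
This formula and the Hodge index theorem give
\begin{equation}\label{eqn:hodge}
\begin{split}
\frac{2\langle v(E),v(F)\rangle}{r(E)\,r(F)}&=\Delta(E)+\Delta(F)-(\nu(E)-\nu(F))^2\\
&\geq\Delta(E)+\Delta(F)-(\mu(E)-\mu(F))^2 .
\end{split}
\end{equation}

Slope stability works as for untwisted sheaves, and $\mu$-semistable sheaves are torsion free by convention. Torsion free sheaves have Harder--Narasimhan (HN) filtrations, a $\mu$-semistable sheaf is an iterated extension of $\mu$-stable sheaves of the same slope, and a $\mu$-stable sheaf $S$ has $\End(S)=\CC$.

\subsection{No rigid objects}

The genericity assumption enters only through the following inequality.

\begin{lem}\label{lem:bog}
If the sheaf $E$ is $\mu$-semistable or torsion, then $v(E)^2\geq0$.
\end{lem}

\begin{proof}
If $S$ is a sheaf with $\End(S)=\CC$, then $\ext^1(S,S)$ is even and non-zero, so $v(S)^2=\ext^1(S,S)-2\geq0$. By \eqref{eqn:hodge}, any two $\mu$-stable sheaves of the same slope therefore pair non-negatively. This settles the $\mu$-semistable case.

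If $E$ is torsion, then $v(E)^2=c(E)^2$ and $c(E)$ is effective or zero. So it suffices to prove $C^2\geq0$ for every integral curve $C$. Among the non-zero sheaves that are torsion free $\ko_C$-modules, such as $G|_C$, choose $S$ of least rank $m$ on $C$. Every non-zero endomorphism of $S$ is injective. Hence $\End(S)=\CC$ and $m^2C^2=v(S)^2\geq0$.
\end{proof}

The next lemma goes back to Mukai \cite{Mu}; see also \cite[Lemma 2.7]{HMS} and \cite{BB}.

\begin{lem}\label{lem:mukai}
If $A\xrightarrow{i}E\xrightarrow{j}B\to A[1]$ is a distinguished triangle with $\Hom(A,B)=0$, then
$\ext^1(A,A)+\ext^1(B,B)\leq\ext^1(E,E)$.
\end{lem}

\begin{proof}
Let $W$ be the space of triples $(a,e,b)$ of degree one endomorphisms of $A$, $E$, $B$ with $e\circ i=i[1]\circ a$ and $j[1]\circ e=b\circ j$. Since $\Hom(B,A[2])=\Hom(A,B)^*=0$, every pair $(a,b)$ commutes with the connecting morphisms, and so extends to a morphism of triangles. Thus $W$ surjects onto $\Ext^1(A,A)\oplus\Ext^1(B,B)$. If $e=0$, then $a$ factors through a morphism $A\to B$ and $b$ through a morphism $A[1]\to B[1]$, so both vanish. Thus $W$ injects into $\Ext^1(E,E)$.
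\end{proof}

\begin{cor}\label{cor:norigid}
Every non-zero $E\in\Db(X,\alpha)$ has $\ext^1(E,E)\geq2$.
\end{cor}

\begin{proof}
Replace $E$ by its top cohomology sheaf. Then replace this by its torsion subsheaf, if that is non-zero, and by its first HN factor otherwise. By Lemma \ref{lem:mukai}, neither step increases $\ext^1(E,E)$. Now $\ext^1(E,E)=v(E)^2+2\dim\End(E)\geq2$ by Lemma \ref{lem:bog}.
\end{proof}

\subsection{Stability conditions}\label{subsect:stab}

We write $\sigma=(Z,\kp)$ as in \cite{B2}. By local finiteness, each $\kp(\phi)$ is an abelian category of finite length. Its simple objects are the stable objects of phase $\phi$. The group $\CC$ acts continuously on $\Stab(X,\alpha)$, hence on each component: $z$ multiplies $Z$ by $e^{i\pi z}$ and adds $\Re z$ to all phases. We use the following general results.

\smallskip

(S1) \cite[Prop.\ 2.4, 5.3]{B2}, \cite[Lemma 4.4]{B}. A stability condition is determined by $Z$ and its heart $\kp((0,1])$. Conversely, let $\ka$ be the heart of a bounded $t$-structure and let $Z\colon N\to\CC$ send the non-zero objects of $\ka$ to $\HH\cup\RR_{<0}$, where $\HH$ is the upper half-plane. Suppose that $\ka$ has no infinite descending chain of subobjects with strictly increasing phases, and no infinite chain of quotients with strictly decreasing phases. Then $(Z,\ka)$ defines a stability condition, which is locally finite if $Z$ has discrete image.

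\smallskip

(S2) \cite[Cor.\ 1.3]{B2}. On each connected component, $\pi$ is a local homeomorphism to a linear subspace of $N_\CC$.

\smallskip

(S3) \cite[Thm.\ 1.2]{Ba}. Let $Q$ be a quadratic form on $N_\RR$ which is non-negative on all $\sigma$-semistable objects. Let $Z_t$, $t\in[0,1]$, be a path of central charges with $Z_0=Z$ such that $Q$ is negative definite on each $\ker Z_t\subset N_\RR$. Then the path lifts to a path in $\Stab(X,\alpha)$ starting at $\sigma$.

\begin{prop}\label{prop:points}
Let $\sigma\in\Stab(X,\alpha)$.

{\rm i)} Every $\sigma$-semistable object $E$ has $v(E)^2\geq0$.

{\rm ii)} The point sheaves $k(x)$ are $\sigma$-stable, all of the same phase.
\end{prop}

\begin{proof}
i) Let $S,S'$ be stable factors of $E$. By stability and Serre duality, $\langle v(S),v(S')\rangle$ equals $\ext^1(S,S')$ if $S\not\simeq S'$ and $\ext^1(S,S)-2$ if $S\simeq S'$. It is non-negative in both cases, by Corollary \ref{cor:norigid}.

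ii) We have $\ext^1(k(x),k(x))=2$. By Lemma \ref{lem:mukai} and Corollary \ref{cor:norigid}, there is no triangle $A\to k(x)\to B$ with $A,B\neq0$ and $\Hom(A,B)=0$. In particular $k(x)$ lies in some $\kp(\phi)$. In this category choose a simple subobject $S\subset k(x)$, and a subobject $A$ which is maximal among those whose composition factors are all isomorphic to $S$. Then $\Hom(A,k(x)/A)=0$, so $A=k(x)$. This gives a non-zero endomorphism $k(x)\twoheadrightarrow S\hookrightarrow k(x)$. It is invertible, so $k(x)\simeq S$ is stable.

To compare phases, recall that $\dim\Hom(E,k(x)[j])$ is the rank of the term in degree $-j$ of the minimal free resolution of $E$ at $x$. Also, if $E$ is stable and not a shift of $k(x)$, then Serre duality shows
\begin{equation}\label{eqn:window}
\Hom(E,k(x)[j])\neq0\quad\Longrightarrow\quad\phi(E)<\phi(k(x))+j<\phi(E)+2 .
\end{equation}
Stable objects generate $N$, so some stable $E$ has non-zero rank. After a shift, $\kh^0(E)$ has positive rank, and then $\Hom(E,k(x))\neq0$ for all $x$. Hence the phases $\phi(k(x))$ lie in one open interval of length two. They are congruent modulo $2$, because $Z(k(x))$ is independent of $x$. So they are equal.
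\end{proof}

We denote the common phase by $\theta(\sigma)$. It is a continuous function on $\Stab(X,\alpha)$.

\begin{prop}\label{prop:heart}
Suppose $\theta(\sigma)=1$ and let $\ka=\kp((0,1])$. Then
\[
\kt_\sigma:=\ka\cap\coh(X,\alpha),\qquad\kf_\sigma:=\ka[-1]\cap\coh(X,\alpha)
\]
form a torsion pair in $\coh(X,\alpha)$, and $\ka$ is its tilt $\langle\kf_\sigma[1],\kt_\sigma\rangle$. Every torsion sheaf lies in $\kt_\sigma$, and every $T\in\kt_\sigma$ of positive rank has $\Im Z(T)>0$.
\end{prop}

\begin{proof}
Let $E\in\ka$ be stable and not a point sheaf. By \eqref{eqn:window}, its minimal free resolution at any point is concentrated in degrees $-1$ and $0$, and in degree $-1$ alone if $\phi(E)=1$. Passing to extensions, every object of $\ka$ has cohomology only in degrees $-1$ and $0$, with $\kh^{-1}$ torsion free, and every object of $\kp(1)$ has rank $\leq0$. The latter proves the last assertion.

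For a sheaf $E$ it follows that $\Hom(\ka[n],E)=0$ for $n\geq1$ and $\Hom(E,\ka[-n])=0$ for $n\geq2$. So there is a triangle $T\to E\to F$ with $T\in\ka$ and $F\in\ka[-1]$. Its cohomology sequence shows that $T$ and $F$ are sheaves. Thus $(\kt_\sigma,\kf_\sigma)$ is a torsion pair. Its tilt is contained in $\ka$, and nested hearts of bounded $t$-structures coincide. Finally, $F$ is torsion free, so $F=0$ if $E$ is torsion.
\end{proof}

\begin{cor}\label{cor:unique}
The map $(\pi,\theta)\colon\Stab(X,\alpha)\to N_\CC\times\RR$ is injective.
\end{cor}

\begin{proof}
Let $\sigma$ and $\tau$ have the same image. Using the action of $\CC$, assume $\theta=1$. The image $I$ of a morphism from a sheaf in $\kt_\sigma$ to a sheaf in $\kf_\tau$ lies in $\kt_\sigma\cap\kf_\tau$. If $I\neq0$, then both $Z(I)$ and $-Z(I)$ lie in $\HH\cup\RR_{<0}$, which is impossible. So $\Hom(\kt_\sigma,\kf_\tau)=0$, i.e.\ $\kt_\sigma\subset\kt_\tau$. By symmetry the torsion pairs agree, and hence so do the hearts.
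\end{proof}

\section{Semistable twisted sheaves}\label{sect:sheaves}

In this section we show that Lemma \ref{lem:bog} is asymptotically sharp for every value of $\nu$. Only sheaves are involved. Fix an ample class $\omega\in\NS(X)_\QQ$. We first trade a sheaf which is not too unstable for a semistable one.

\begin{lem}\label{lem:trade}
Let $E\neq0$ be a torsion free sheaf whose HN slopes lie in a closed interval $I$ of length $w$. If $\Delta(E)>2w^2$, then $v(E)$ is the Mukai vector of a $\mu$-semistable sheaf.
\end{lem}

\begin{proof}
Consider all torsion free sheaves with Mukai vector $v(E)$ and HN slopes in $I$. To each attach the pair $(\mu(A),r(A))$, where $A$ is its first HN factor. As $\omega$ is rational, only finitely many pairs occur. So we may assume that the pair of $E$ is lexicographically minimal. Suppose that $B:=E/A\neq0$.

We may also assume that $B$ is locally free. Indeed, choose $A_0\subset A$ of finite colength equal to the length of $B^{\vee\vee}/B$, and replace $E$ by $A_0\oplus B^{\vee\vee}$. This changes neither $v(E)$ nor the ranks and slopes of the HN factors.

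We claim that every extension in the opposite order,
\[
0\longrightarrow B\longrightarrow E'\longrightarrow A\longrightarrow0,
\]
splits. The sheaf $E'$ is among those considered, so its first HN factor $A'$ has $\mu(A')\geq\mu(A)$. Non-zero subsheaves of $B$ have slope $<\mu(A)$, and those of $A$ have slope $\leq\mu(A)$. Hence $A'\cap B=0$ and $\mu(A')=\mu(A)$. Minimality now gives $r(A')=r(A)$. So the injection $A'\to A$ is an isomorphism outside finitely many points, and there it yields a retraction $E'\to B$. Since $B$ is locally free, the retraction extends over these points. This proves the claim.

Thus $\Ext^1(A,B)=0$, and so $\langle v(A),v(B)\rangle\leq0$. We use this twice, each time with \eqref{eqn:hodge} and Lemma \ref{lem:bog}. First, some HN factor $B_j$ of $B$ has $\langle v(A),v(B_j)\rangle\leq0$, whence
\[
\Delta(A)\leq\Delta(A)+\Delta(B_j)\leq w^2 .
\]
Second, $\langle v(A),v(E)\rangle\leq v(A)^2$, whence
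\[
\Delta(A)+\Delta(E)-w^2\leq2\,\frac{r(A)}{r(E)}\,\Delta(A)\leq2\Delta(A).
\]
Together these give $\Delta(E)\leq2w^2$, a contradiction. So $E=A$ is $\mu$-semistable.
\end{proof}

\begin{prop}\label{prop:exist}
For every $\nu\in\NS(X)_\QQ$ and every rational $\Delta>0$ there is a $\mu$-semistable sheaf $E$ with $\nu(E)=\nu$ and $\Delta(E)=\Delta$.
\end{prop}

\begin{proof}
Call a real number $D\geq0$ \emph{good} if the assertion holds for all $\nu$ and all rational $\Delta>D$. We have to show that $0$ is good.

i) \emph{There is a good number.} Tensoring with a line bundle preserves $\Delta$ and $\mu$-semistability. So it suffices to treat $\nu$ in the unit cube with respect to a basis of $\NS(X)$. Such a $\nu$ is a rational convex combination of the vertices. Hence $\nu=\nu(E_0)$ for a direct sum $E_0$ of sheaves $G\otimes L$, where each $c_1(L)$ is a vertex. For all these sums, the HN slopes lie in a fixed interval, of length $w$ say, and $v(E_0)/r(E_0)$ lies in a fixed compact set. Choose $D\geq2w^2$ with $D\geq\Delta(E_0)$ for all of them. A subsheaf $E\subset E_0^{\oplus m}$ of colength $\ell$ has the same $\nu$ and the same HN slopes as $E_0$, and
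\[
\Delta(E)=\Delta(E_0)+\frac{2\ell}{m\,r(E_0)} .
\]
This takes every rational value $>D$. By Lemma \ref{lem:trade}, $D$ is good.

ii) \emph{No good number $D>0$ is the least one.} Choose a rational $t>0$ with $d:=t^2\omega^2<D/9$. Let $\nu\in\NS(X)_\QQ$ and let $\Delta>D-d$ be rational. As $D$ is good, there are $\mu$-semistable sheaves $E_+$ and $E_-$ with
\[
\nu(E_\pm)=\nu\pm t\omega,\qquad\Delta(E_\pm)=\Delta+d .
\]
Replacing each by a direct sum of copies of itself, we make their ranks equal. By \eqref{eqn:v}, the sheaf $E=E_+\oplus E_-$ has $\nu(E)=\nu$ and $\Delta(E)=\Delta$. Its two HN slopes differ by $w=2\sqrt d$, and $\Delta>8d=2w^2$. So Lemma \ref{lem:trade} applies, and $D-d$ is good.

The infimum of the good numbers is itself good. By ii) it is $0$.
\end{proof}

\section{The space of stability conditions}\label{sect:space}

In view of Corollary \ref{cor:unique}, it remains to find the periods. We show that a component of maximal dimension maps into $P^+$, and then that one component maps onto $P^+$.

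\subsection{Periods}

The central charge $Z=\langle\varphi,-\rangle$ has $Z(k(x))=-r(\varphi)$, where $r(\varphi)$ is the degree zero part of $\varphi$. Consider the affine hyperplane $r=1$, whose points we write as $\varphi=(1,\gamma+i\omega,p+iq)$. Here $(\Im\varphi)^2=\omega^2$. On the open subset $\omega^2>0$ we use the real coordinates $(\beta,\omega,\lambda,a)$ defined by
\begin{equation}\label{eqn:coord}
\varphi=e^\beta\bigl(1,\ (\lambda+i)\omega,\ -a\bigr).
\end{equation}
Explicitly, $\lambda=(\gamma\cdot\omega-q)/\omega^2$, $\beta=\gamma-\lambda\omega$, and $a=\beta^2/2+\lambda q-p$. The span of $\Re\varphi$ and $\Im\varphi$ has the orthogonal basis $e^\beta(1,0,-a)$, $e^\beta(0,\omega,0)$, with squares $2a$ and $\omega^2$. So $P$ meets the hyperplane in the set $\{\omega^2>0,\ a>0\}$.

For $\varphi\in P$ the kernel of $Z$ is the orthogonal complement of a positive plane, hence negative definite. In particular it does not contain $(0,0,1)$, so $r(\varphi)\neq0$. Scaling therefore gives
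\begin{equation}\label{eqn:product}
P^+\simeq\CC^*\times V,\qquad V:=\{(\beta,\omega,\lambda,a)\mid\omega\in C^+,\ a>0\},
\end{equation}
where $C^+$ is the component of $\{\omega^2>0\}$ containing the ample classes. Note that $V$ is convex.

\begin{prop}\label{prop:period}
If $\Sigma\subset\Stab(X,\alpha)$ is a component of maximal dimension, then $\pi(\Sigma)\subset P^+$.
\end{prop}

\begin{proof}
Let $U$ be the set of periods of those $\sigma\in\Sigma$ with $\theta(\sigma)=1$ and $Z(k(x))=-1$. By the action of $\CC$, it suffices to prove $U\subset V$. The set $U$ is open in the hyperplane $r=1$, being its intersection with the open set $\pi(\{\sigma\in\Sigma\mid0<\theta(\sigma)<2\})$.

For such a $\sigma$ and any curve $C$, the torsion sheaf $G|_C$ lies in $\kt_\sigma$. Hence $r(G)\,\omega\cdot C=\Im Z(G|_C)\geq0$. So $\omega$ is nef at every point of $U$. Since $U$ is open, $\omega$ lies in the interior of the nef cone, i.e.\ it is ample.

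Suppose $a\leq0$ at some point of $U$. By openness, we can then choose $\sigma$ as above with $\beta$, $\omega$, $a$ rational and $a<0$. Proposition \ref{prop:exist} gives a sheaf $E$, $\mu$-semistable with respect to $\omega$, with $\nu(E)=\beta$ and $\Delta(E)=-2a$. Thus $v(E)=r(E)\,e^\beta(1,0,a)$, and \eqref{eqn:coord} shows $Z(E)=0$. Every non-zero subsheaf $T\subset E$ has positive rank and
\[
\Im Z(T)=r(T)\,\omega\cdot(\nu(T)-\beta)\leq0,
\]
so $T\notin\kt_\sigma$ by Proposition \ref{prop:heart}. Hence $E\in\kf_\sigma$. But then $E[1]$ is a non-zero object of the heart with central charge zero, which is absurd.
\end{proof}

\subsection{Construction of one stability condition}

We need Bridgeland's tilting construction only in its easiest case, that of a discrete central charge.

\begin{prop}\label{prop:one}
There exists $\sigma_0\in\Stab(X,\alpha)$ with $\pi(\sigma_0)\in P^+$.
\end{prop}

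\begin{proof}
Take an integral ample class $\omega$ and $\varphi=(1,i\omega,-1)\in V$. Then
\[
Z(r,c,s)=r-s+i\,\omega\cdot c
\]
has discrete image. Let $\kf$ consist of the torsion free sheaves with all HN slopes $\leq0$, and $\kt$ of the sheaves whose torsion free part has all HN slopes $>0$. Let $\ka=\langle\kf[1],\kt\rangle$ be the tilt at this torsion pair. We check the conditions of (S1).

The category $\ka$ is generated under extensions by torsion sheaves, $\mu$-semistable sheaves of positive slope, and shifts $E[1]$ of $\mu$-semistable sheaves of slope $\leq0$. On these $\Im Z>0$, with two exceptions. A sheaf of finite length $\ell$ has $Z=-\ell$. If $E$ is $\mu$-semistable of slope zero, then $2rs\leq c^2\leq0$ by Lemma \ref{lem:bog} and the Hodge index theorem, so $Z(E[1])=s-r<0$. Thus $Z$ sends non-zero objects of $\ka$ to $\HH\cup\RR_{<0}$.

Along a descending chain of subobjects, $\Im Z$ is eventually constant. From then on the successive quotients have $Z\in\RR_{\leq0}$, so the phases do not increase.

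Finally, we show that every chain of epimorphisms $E_0\twoheadrightarrow E_1\twoheadrightarrow\cdots$ in $\ka$ becomes stationary. For large $n$, both $\Im Z(E_n)$ and the sheaf $\kh^0(E_n)$ are constant. The kernel $K_n$ of $E_n\to E_{n+1}$ then has $\Im Z(K_n)=0$, so $\kh^0(K_n)$ has finite length, and
\[
0\to\kh^{-1}(K_n)\to\kh^{-1}(E_n)\to\kh^{-1}(E_{n+1})\to\kh^0(K_n)\to0
\]
is exact. So the rank of $\kh^{-1}(E_n)$ is eventually constant, and then the torsion free sheaf $\kh^{-1}(K_n)$ vanishes. From there on the torsion free sheaves $\kh^{-1}(E_n)$ form an ascending chain inside their common double dual. This chain stops, so $K_n=0$ for large $n$.
\end{proof}

\subsection{The component of maximal dimension}

By \eqref{eqn:product}, the universal cover of $P^+$ is the contractible space
\[
\widetilde P^+:=\{(\varphi,\theta)\in P^+\times\RR\mid-r(\varphi)\in\RR_{>0}\,e^{i\pi\theta}\}\simeq\CC\times V .
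\]

\begin{thm}\label{thm:main}
The component $\Sigma_0$ containing $\sigma_0$ is the only component of $\Stab(X,\alpha)$ of maximal dimension, and $(\pi,\theta)\colon\Sigma_0\to\widetilde P^+$ is a homeomorphism.
\end{thm}

\begin{proof}
By Proposition \ref{prop:points}, i), we can apply (S3) to $\sigma_0$, the form $Q(v)=v^2$, and any path in $P^+$ starting at $\pi(\sigma_0)$. Hence $\pi(\Sigma_0)\supset P^+$. By (S2), $\Sigma_0$ has maximal dimension. Moreover, $2\in\CC$ acts on $\Sigma_0$ by fixing $\pi$ and adding $2$ to $\theta$. So $(\pi,\theta)(\Sigma_0)\supset\widetilde P^+$.

On the other hand, Proposition \ref{prop:period} gives $(\pi,\theta)(\Sigma)\subset\widetilde P^+$ for every component $\Sigma$ of maximal dimension. Since $(\pi,\theta)$ is injective on all of $\Stab(X,\alpha)$ by Corollary \ref{cor:unique}, it follows that $\Sigma=\Sigma_0$ and that $(\pi,\theta)\colon\Sigma_0\to\widetilde P^+$ is bijective. This map is a continuous lift of the local homeomorphism $\pi$ through the covering $\widetilde P^+\to P^+$. It is therefore a local homeomorphism, and hence a homeomorphism.
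\end{proof}

\end{document}
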